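# Univalence and Extensionality for Modal and Coinductive Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** The univalence axiom implies function extensionality. We determine when it also implies the extensionality principles of modal and coinductive types. Consider multimodal type theory over any mode theory, with a rule for unlocking closed terms. There univalence implies that a modality $\mu$ preserves identity types if and only if there is a 2-cell $1\Rightarrow\sigma\mu$ for some $\sigma$. The counterexamples come from a new univalent model in which all types are flabby. For M-types given by a corecursor and any selection of three standard strict laws, univalence implies coinduction if and only if reflection and fusion are both selected. In every positive case, function extensionality already suffices.

## 1 Introduction

Voevodsky's theorem that univalence (UA) implies function extensionality (FE) determines the identity types of $\Pi$ types from an axiom about the universe. Cavallo and Höfer [6] recently showed that the implication fails for a categorical weakening of univalence. Behind their work lies a broader question, which they record as open: does univalence make other negative type formers extensional, or are functions special? They name two test cases. For coinductive types they refer to a 2014 post of Voevodsky [19], and for modal types to Gratzer [10, Conjecture 11.2.2].

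We give an exact criterion in each case.

For modal types we use multimodal type theory, MTT [11]. It is parametrized by a small strict 2-category, the *mode theory*. Each 1-cell $\mu$, called a *modality*, gives a type former $\langle\mu\mid-\rangle$ with constructor $\mathsf{mod}_\mu$.

**Definition 1.1.** *Modal extensionality* for $\mu$, written $\mathrm{ME}(\mu)$, says that the canonical map
$$(\mathsf{mod}_\mu a=\mathsf{mod}_\mu b)\to\langle\mu\mid a=b\rangle$$
is always an equivalence.

Modal extensions of homotopy type theory commonly assume this as an axiom; see for example [12].

**Definition 1.2.** A modality $\mu:n\to m$ is *laxly split* if there are a modality $\sigma:m\to n$ and a 2-cell $1_n\Rightarrow\sigma\mu$.

Let $\mathrm{MTT}^\circ$ be MTT with the rule of *closed unlocking*: for a closed type $B$, a closed term of $\langle\sigma\mid B\rangle$ yields a closed term of $B$. This rule is valid whenever the modalities are dependent right adjoints whose left adjoints preserve the terminal object, as in the presheaf models of [11, §8].

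**Theorem (4.5).** *Over any mode theory, $\mathrm{MTT}^\circ+\mathrm{UA}$ proves $\mathrm{ME}(\mu)$ if and only if $\mu$ is laxly split. The same holds with FE in place of UA.*

A single univalent model, with strict $\eta$ for modal types, refutes $\mathrm{ME}(\mu)$ for all the remaining $\mu$. For familiar mode theories the unlocking rule can be dropped. In plain MTT, univalence proves extensionality for the later modality and for every monad. It does not prove extensionality for a generic comonad or a generic right adjoint (Example 4.7). For plain MTT over an arbitrary mode theory we obtain a necessary condition and a sufficient one, but not a complete criterion.

For coinductive types, fix a type $A$ and a family $B$ over it, and put $FX:=\sum_{a:A}(B(a)\to X)$. We write $\equiv$ for strict equality. The rules for *M-types* provide, stably under substitution:

- a type $M$ with a map $\mathsf{out}:M\to FM$;
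- for each $c:X\to FX$, a map $\mathsf{corec}(c):X\to M$ with $\mathsf{out}\circ\mathsf{corec}(c)\equiv F(\mathsf{corec}(c))\circ c$.

One may add any of the following laws.

- **Inversion:** $\mathsf{out}$ has a strict inverse. This gives a constructor with dependent case analysis.
- **Reflection:** $\mathsf{corec}(\mathsf{out})\equiv\mathrm{id}$.
- **Fusion:** if $d\circ h\equiv Fh\circ c$, then $\mathsf{corec}(d)\circ h\equiv\mathsf{corec}(c)$.

**Definition 1.3.** *Coinductive extensionality* (CE) says that, for all $A$, $B$ and $c:X\to FX$, the type
$$\mathrm{Hom}(c):=\sum_{h:X\to M}(\mathsf{out}\circ h=Fh\circ c)$$
is contractible.

Applied to the two projections of a bisimulation, CE says that bisimilar elements are equal.

**Theorem (5.8).** *For M-types with any selection of these laws, UA proves CE if and only if the selection contains reflection and fusion. The same holds with FE in place of UA.*

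In both classifications, then, univalence contributes exactly as much as function extensionality does.

### 1.1 Outline

Section 2 derives modal extensionality for laxly split modalities. Section 3 constructs the flabby model. Section 4 shows that it is univalent and uses it to complete the modal classification. Section 5 treats coinductive types, and Section 6 discusses related work.

## 2 Deriving modal extensionality

Our base theory ITT has unit, $\Sigma$ and $\Pi$ types with strict $\eta$. It has empty, Boolean, coproduct, natural number and identity types with strict $\beta$. Every type belongs to a cumulative hierarchy of universes $\mathcal U_i$, closed under all type formers under discussion. UA asserts that each $\mathcal U_i$ is univalent, so it implies FE for all types [16, Theorem 17.3.2]. In MTT, every mode carries a copy of ITT, and axioms are assumed at all modes.

### 2.1 Multimodal type theory

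We recall the rules from [11] that we use. Let $\mu:n\to m$.

- A context $\Gamma$ at mode $m$ has a *locked* context $\Gamma.\{\mu\}$ at mode $n$. We have $\Gamma.\{1\}=\Gamma$ and $\Gamma.\{\mu\}.\{\nu\}=\Gamma.\{\mu\nu\}$.
- If $A$ is a type in $\Gamma.\{\mu\}$, we may extend $\Gamma$ by a variable $x:(\mu\mid A)$ and form $\Pi$ types over it. Given $\alpha:\mu\Rightarrow\nu$, the variable can be used as $x^\alpha:A^\alpha$ behind locks that compose to $\nu$. Here $(-)^\alpha$ is the action of a substitution.
- A term $a:A$ in $\Gamma.\{\mu\}$ gives $\mathsf{mod}_\mu a:\langle\mu\mid A\rangle$ in $\Gamma$.
- A term $t:\langle\mu\mid A\rangle$ in $\Gamma.\{\nu\}$ is eliminated by assuming that it is $\mathsf{mod}_\mu x$ for a variable $x:(\nu\mu\mid A)$. This *modal induction* is written $\mathsf{let}_\nu\ \mathsf{mod}_\mu x\leftarrow t\ \mathsf{in}\ s$ and has a strict $\beta$ rule. We omit $\nu$ when it is an identity.

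The empty context is terminal. Hence closed types and terms can be used in any context of their mode, and every substitution fixes them. In particular $t^\alpha\equiv t$ for closed $t$.

For $A:(\mu\mid\mathcal U_i)$, $a:(\mu\mid A)$ and $y:\langle\mu\mid A\rangle$, define
$$\mathrm{Code}(A,a,y):=\mathsf{let}\ \mathsf{mod}_\mu b\leftarrow y\ \mathsf{in}\ \langle\mu\mid a=b\rangle\quad:\ \mathcal U_i .$$
Path induction from $\mathsf{mod}_\mu\mathsf{refl}$ gives a map $(\mathsf{mod}_\mu a=y)\to\mathrm{Code}(A,a,y)$. At $y\equiv\mathsf{mod}_\mu b$ this is the map of Definition 1.1.

Let $\mathrm{ME}_i(\mu)$ be the closed type stating that this map is an equivalence for all $A:(\mu\mid\mathcal U_i)$ and $a,b:(\mu\mid A)$. To prove $\mathrm{ME}(\mu)$ is to prove $\mathrm{ME}_i(\mu)$ for every $i$.

### 2.2 Laxly split modalities

We first reduce $\mathrm{ME}_i(\mu)$ to one identification between closed terms. At mode $n$, put
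$$E:=\sum_{A:\mathcal U_i}\sum_{a,b:A}(a=b),\qquad r:E\to E,\qquad r(A,a,b,p):=(A,a,a,\mathsf{refl}).$$
Let $W_i(\mu)$ be the identity type $\mathsf{mod}_\mu r=\mathsf{mod}_\mu\mathrm{id}$ of $\langle\mu\mid E\to E\rangle$.

**Lemma 2.1.** $\mathrm{MTT}\vdash W_i(\mu)\to\mathrm{ME}_i(\mu)$.

*Proof.* Assume $w:W_i(\mu)$ and let $e:(\mu\mid E)$. Applying the function
$$G\mapsto\mathsf{let}\ \mathsf{mod}_\mu f\leftarrow G\ \mathsf{in}\ \mathsf{mod}_\mu(fe)$$
to $w$ gives $\mathsf{mod}_\mu(re)=\mathsf{mod}_\mu e$.

Put $Z(A,a):=\sum_y\mathrm{Code}(A,a,y)$. Define $C:\langle\mu\mid E\rangle\to\mathcal U_i$ by modal induction:
$$C(\mathsf{mod}_\mu(A,a,b,p)):=\big((\mathsf{mod}_\mu a,\mathsf{mod}_\mu\mathsf{refl})=_{Z(A,a)}(\mathsf{mod}_\mu b,\mathsf{mod}_\mu p)\big).$$
Reflexivity inhabits $C(\mathsf{mod}_\mu(re))$. By transport, $C(\mathsf{mod}_\mu e)$ is inhabited for every $e$.

Modal induction on both components of an element of $Z(A,a)$ now shows that $Z(A,a)$ is contractible. The fundamental theorem of identity types [16, Theorem 11.2.2] gives $\mathrm{ME}_i(\mu)$. ∎

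**Proposition 2.2.** *Let $\alpha:1_n\Rightarrow\sigma\mu$. Then $\mathrm{MTT}+\mathrm{FE}\vdash\langle\sigma\mid\mathrm{ME}_i(\mu)\rangle$ for all $i$. If there is also a 2-cell $\beta:\tau\sigma\Rightarrow1_m$, then $\mathrm{MTT}+\mathrm{FE}\vdash\mathrm{ME}(\mu)$.*

*Proof.* Path induction gives a homotopy from $r$ to $\mathrm{id}$, so FE gives a path $q:r=\mathrm{id}$.

A variable $f:E\to E$ can be used as $f^\alpha$ behind $\{\sigma\}.\{\mu\}$. Its type is unchanged there, because $E$ is closed. We can therefore form the family
$$G(f):=\langle\sigma\mid\mathsf{mod}_\mu r=\mathsf{mod}_\mu f^\alpha\rangle .$$
Since $r$ and $\mathrm{id}$ are closed, $\mathsf{mod}_\sigma\mathsf{refl}$ inhabits $G(r)$, and $G(\mathrm{id})\equiv\langle\sigma\mid W_i(\mu)\rangle$. Transport along $q$ and apply Lemma 2.1 under $\sigma$. This gives a closed term $t:\langle\sigma\mid\mathrm{ME}_i(\mu)\rangle$.

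Being closed, $t$ is also available behind $\{\tau\}$. Given $\beta$, the term $\mathsf{let}_\tau\ \mathsf{mod}_\sigma x\leftarrow t\ \mathsf{in}\ x^\beta$ has type $\mathrm{ME}_i(\mu)$. ∎

## 3 The flabby model construction

We work in classical set theory with enough Grothendieck universes. A *rooted preorder* is a small preorder $P$ with an element $o$ strictly below all others. We call its elements *worlds*.

We will modify the model of $P$-indexed diagrams of cubical sets so that two elements are identified as soon as they are identified at $o$. Univalence can then be checked at $o$. A modality, however, may inspect other worlds, where such elements remain distinct.

Let $\mathcal E_P$ be the category of presheaves on $P\times\square$, where $\square$ is the De Morgan cube category. An object $\Delta$ has a cubical set $\Delta(p)$ at each world $p$. The interval $\mathbb I$ is the same at all worlds. A *family* over $\Gamma$ is a presheaf on the category of elements of $\Gamma$. Families model extensional type theory, which we use as an internal language with equality $\equiv$.

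A *filling problem* for a family $A$ over $\Gamma$ consists of a map $\gamma:\Delta\times\mathbb I\to\Gamma$, a subobject $\Delta'\subseteq\Delta$, an endpoint $\epsilon$, and a section of $A\gamma$ over $(\Delta'\times\mathbb I)\cup(\Delta\times\{\epsilon\})$. A *Kan structure* extends each such section to $\Delta\times\mathbb I$, naturally in $\Delta$. A *Kan type* is a family with a Kan structure. We use the following known result, with all monomorphisms as cofibrations.

**Proposition 3.1** ([7, 13, 14]; see [8, §§2.1–2.2] for this setting). *Kan types form a model $\mathcal K_P$ of $\mathrm{ITT}+\mathrm{UA}$. Its unit, $\Sigma$, $\Pi$, empty, Boolean, coproduct and natural number types are those of presheaves. Its universe $U_i$ represents the presheaf of Kan types whose fibres lie in the $i$-th Grothendieck universe.*

We write $\mathrm{Id}$ for the identity types of $\mathcal K_P$.

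**Definition 3.2.** A subobject $\Delta'\subseteq\Delta$ is *dense* if $\Delta'(o)=\Delta(o)$ and each $\Delta'(p)$ is a union of connected components of $\Delta(p)$.

Dense inclusions are closed under pullback and composition. They are classified by a subobject $D$ of the subobject classifier:
$$D(p,I):=\{\text{down-closed subsets of }{\downarrow}p\text{ containing }o\}.$$
Restriction along $p'\le p$ is intersection with ${\downarrow}p'$, and maps of cubes act trivially. There are global elements $\top$ and $V$ of $D$, given by ${\downarrow}p$ and $\{o\}$. We write $\Gamma|\varphi$ for the subobject classified by $\varphi:\Gamma\to D$.

Call $Z\in\mathcal E_P$ *discrete* if every map $\Delta\times\mathbb I\to Z$ factors through $\Delta$. Since $\mathbb I$ is connected, $D$ is discrete.

**Lemma 3.3.** *A discrete object $Z$ is a closed Kan type, and $\mathrm{Id}_Z(x,y)$ implies $x\equiv y$.*

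*Proof.* Solve a filling problem by extending its $\epsilon$-end constantly. This works both for $Z$ and for the family $x\equiv y$ over $Z\times Z$. Now apply $\mathrm{Id}$-elimination to the latter. ∎

**Lemma 3.4.** *Let $\varphi:\Gamma\to D$. The following families over $\Gamma$ are Kan, stably under substitution:*

1. *the family $\prod_\varphi B$ of partial elements, for a Kan type $B$ over $\Gamma|\varphi$;*
2. *the family $\{a:A\mid\varphi\Rightarrow a\equiv u\}$, for a Kan type $A$ over $\Gamma$ and a section $u$ of $A$ over $\Gamma|\varphi$.*

*Over $\Gamma|\varphi$, the canonical isomorphism $\prod_\varphi B\cong B$ respects the Kan structures.*

*Proof.* Consider a filling problem along $\gamma:\Delta\times\mathbb I\to\Gamma$. Since $D$ is discrete, the preimage of $\Gamma|\varphi$ has the form $\Delta_\varphi\times\mathbb I$.

In case (1), the problem is exactly a filling problem for $B$ over $\Delta_\varphi$, and we use its given solution. This also proves the last claim.

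In case (2), the given section agrees with $u$ wherever both are defined. Adjoin $u$ to it, and fill in $A$ with $\Delta'\cup\Delta_\varphi$ in place of $\Delta'$. ∎

For a Kan type $A$, put
$$TA:=\sum_{\varphi:D}(\varphi\to A),\qquad\iota:A\to TA,\qquad\iota(a):=(\top,\lambda z.\,a).$$
The family $TA$ is Kan by Lemmas 3.3 and 3.4. A section of $TA$ is a section of $A$ over a dense subobject. Given $z:\varphi$, we have $(\varphi,u)\equiv\iota(uz)$.

**Definition 3.5.** A *flabby structure* on a family $A$ over $\Gamma$ extends sections of $A\gamma$ from dense subobjects of $\Delta$ to all of $\Delta$, for every $\gamma:\Delta\to\Gamma$ and naturally in $\Delta$. The *flabby model* $\mathcal F_P$ has contexts $\mathcal E_P$, Kan types equipped with flabby structures as types, and sections as terms.

By the Yoneda lemma, a flabby structure on $A$ is a section $\mathsf{ext}_A$ of
$$\mathrm{Flab}(A):=\prod_{(\varphi,u):TA}\{a:A\mid\varphi\Rightarrow a\equiv u\}.$$
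Equivalently, it is a retraction of $\iota$. The family $\mathrm{Flab}(A)$ is Kan by Lemma 3.4.

### 3.1 Type formers

All structures defined below are stable under substitution, because they are built from operations natural in the context.

**Proposition 3.6.** *The unit, $\Sigma$, $\Pi$, empty, Boolean, coproduct and natural number types of $\mathcal K_P$ lift to $\mathcal F_P$.*

*Proof.* Only the flabby structures are needed. Let $\Delta'\subseteq\Delta$ be dense.

For a $\Sigma$ type, extend the first component and then the second. A section of $\prod_AB$ over $\Delta'$ is a section of $B$ over the dense subobject $\Delta'.A\subseteq\Delta.A$, and we extend it in $B$.

A map from $\Delta'$ to a constant presheaf extends uniquely: first restrict an element of $\Delta$ to the world $o$, where it lies in $\Delta'$. This handles the unit, empty, Boolean and natural number types.

For $A+B$, first extend the Boolean that records the summand. This splits $\Delta$ into two parts, on which we extend in $A$ and in $B$ respectively. ∎

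**Proposition 3.7.** *For every Kan type $B$, the type $TB$ has a flabby structure. Setting*
$$(a=_Ab):=T(\mathrm{Id}_A(a,b)),\qquad\mathsf{refl}:=\iota(\mathsf{refl}_{\mathrm{Id}})$$
*defines identity types in $\mathcal F_P$ with a strict $\beta$ rule.*

*Proof.* A section of $TB$ over a dense $\Delta'\subseteq\Delta$ is a section of $B$ over a dense $\Delta''\subseteq\Delta'$. Then $\Delta''$ is dense in $\Delta$, so the same data define the required extension.

Let $C(x,y,q)$ be a motive in $\mathcal F_P$, with $d(x):C(x,x,\mathsf{refl})$. Let $J_{\mathrm{Id}}$ be the eliminator of $\mathcal K_P$ for the Kan motive $C(x,y,\iota p)$. Define
$$J(d,a,b,(\varphi,u)):=\mathsf{ext}_{C(a,b,(\varphi,u))}\big(\varphi,\ \lambda z.\,J_{\mathrm{Id}}(d,a,b,uz)\big).$$
This is well typed because $(\varphi,u)\equiv\iota(uz)$ under $z:\varphi$. At $\mathsf{refl}$ it reduces to $\mathsf{ext}(\iota(d(a)))\equiv d(a)$. ∎

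**Proposition 3.8.** *The Kan type $\mathcal U_i:=\sum_{A:U_i}\mathrm{Flab}(A)$ has a flabby structure and represents the $i$-small types of $\mathcal F_P$.*

*Proof.* The second claim follows from Proposition 3.1 and the description of $\mathrm{Flab}$.

For the first, we show that every $i$-small type $B$ of $\mathcal F_P$ over a dense subobject $\Gamma|\varphi$ is the restriction of one over $\Gamma$.

The family $\prod_\varphi B$ is $i$-small and Kan. It is also flabby. Indeed, a section of it over a dense $\Delta'\subseteq\Delta$ is a section of $B$ over the dense subobject $\Delta'|\varphi\subseteq\Delta|\varphi$, which we extend in $B$.

Over $\Gamma|\varphi$, the isomorphism $\prod_\varphi B\cong B$ respects both structures. Replace the fibre of $\prod_\varphi B$ at each element of $\Gamma|\varphi$ by the fibre of $B$. Transport the restriction maps and both structures along the resulting bijections. The type obtained restricts to $B$ strictly.

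Now apply this to the generic type over the dense subobject $\iota:\mathcal U_i\to T\mathcal U_i$. The map $T\mathcal U_i\to\mathcal U_i$ classifying the extension is a retraction of $\iota$. ∎

The other type formers preserve $i$-smallness, and $\mathcal U_i$ is $(i+1)$-small. Thus $\mathcal F_P$ is a model of ITT.

### 3.2 Dependent right adjoints

Let $g:Q\to P$ be a monotone map of rooted preorders with $g(o)=o$. Precomposition $g^*:\mathcal E_P\to\mathcal E_Q$ has a size-preserving dependent right adjoint on families [3; 11, §8]. It takes $A$ over $g^*\Gamma$ to $g_*A$ over $\Gamma$. The fibre of $g_*A$ at $\gamma:\mathbf y(p,I)\to\Gamma$ is the set of sections of $A$ along $g^*\gamma$. Sections of $g_*A$ correspond naturally to sections of $A$.

**Proposition 3.9.** *The operation $g_*$ lifts to a dependent right adjoint from $\mathcal F_Q$ to $\mathcal F_P$.*

*Proof.* The functor $g^*$ preserves limits, colimits and the interval. A filling problem for $g_*A$ over $\Delta$ therefore transposes to one for $A$ over $g^*\Delta$. We solve that problem and transpose back (cf. [1]).

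Since $g(o)=o$, Definition 3.2 shows that $g^*$ preserves dense subobjects. So extension problems transpose in the same way. ∎

## 4 Univalence without modal extensionality

### 4.1 Univalence in the flabby model

**Theorem 4.1.** $\mathcal F_P\vDash\mathrm{UA}$.

*Proof.* Take equivalences to be bi-invertible maps. By the fundamental theorem of identity types, it suffices to inhabit
$$\prod_{A:\mathcal U_i}\mathrm{isContr}\Big(\sum_{B:\mathcal U_i}A\simeq B\Big).$$
This closed type is flabby, like every type of $\mathcal F_P$. It is therefore enough to give a section over the dense subobject $1|V$.

Over $1|V$, every element of $D$ equals $\top$. Hence $\iota:\mathrm{Id}(a,b)\to(a=b)$ and the projection $\pi:\mathcal U_i\to U_i$ are strict isomorphisms there. It follows that $\sum_{B:\mathcal U_i}A\simeq B$, formed in $\mathcal F_P$, is strictly isomorphic to $\sum_{B:U_i}\pi A\simeq B$, formed in $\mathcal K_P$.

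The latter is contractible with respect to $\mathrm{Id}$, by univalence of $U_i$. So is the former, and applying $\iota$ to the contraction finishes the proof. ∎

### 4.2 Failure of modal extensionality

Fix a mode theory. For each mode $m$, let $P_m$ consist of a root $o$ and all laxly split modalities with codomain $m$. Put $\kappa\le\kappa'$ when there is a 2-cell $\kappa\Rightarrow\kappa'$. For $\mu:n\to m$, define $g_\mu:P_n\to P_m$ by $g_\mu(o):=o$ and
$$g_\mu(\kappa):=\begin{cases}\mu\kappa&\text{if }\mu\kappa\text{ is laxly split},\\ o&\text{otherwise.}\end{cases}$$

**Lemma 4.2.** *This defines a strict 2-functor from the mode theory to rooted preorders.*

*Proof.* If $\kappa\Rightarrow\kappa'$ and $\kappa$ is laxly split, then so is $\kappa'$. Hence $g_\mu$ is monotone, and a 2-cell $\mu\Rightarrow\mu'$ gives $g_\mu\le g_{\mu'}$.

If $\nu\mu\kappa$ is laxly split by $\sigma$, then $\mu\kappa$ is laxly split by $\sigma\nu$. Hence $g_\nu g_\mu=g_{\nu\mu}$. Clearly $g_1=\mathrm{id}$. Equations between 2-cells hold automatically in preorders. ∎

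**Proposition 4.3.** *The models $\mathcal F_{P_m}$ form a model $\mathcal F$ of $\mathrm{MTT}^\circ+\mathrm{UA}$, with $\Gamma.\{\mu\}:=g_\mu^*\Gamma$ and $\langle\mu\mid A\rangle:=(g_\mu)_*A$.*

*Proof.* By [11, Theorem 7.1], a model of MTT is obtained from the following data:

- a model of the base theory at each mode;
- lock functors that are strictly 2-functorial, contravariantly in 1-cells and 2-cells;
- a size-preserving dependent right adjoint to each lock.

The modal types are then these adjoints, and $\mathsf{mod}$ is transposition. The theorem is stated for one universe, and its construction applies to each level of a hierarchy. Section 3 and Lemma 4.2 supply the data, and Theorem 4.1 gives UA.

Finally, $g_\sigma^*1=1$. So transposition turns closed terms of $\langle\sigma\mid B\rangle$ into closed terms of $B$, which interprets closed unlocking. ∎

**Proposition 4.4.** *If $\mu:n\to m$ is not laxly split, then $\mathcal F\vDash\neg\mathrm{ME}_0(\mu)$.*

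*Proof.* Write $g:=g_\mu$. The identity $1_n$ is a world of $P_n$ different from $o$, and $g(1_n)=o$ by assumption.

At mode $n$, the object $D\cong T1$ is a closed type in $\mathcal U_0$, by Proposition 3.7. Its elements $\top$ and $V$ are strictly equal under $V$. So $(V,\lambda z.\,\mathsf{refl}_{\mathrm{Id}})$ inhabits $\top=_DV$, and $\langle\mu\mid\top=V\rangle$ has a closed term.

We claim that $\mathsf{mod}_\mu\top=\mathsf{mod}_\mu V$ is the empty presheaf. Any element restricts to some stage $(o,I)$, where it gives an element of $\mathrm{Id}(\mathsf{mod}_\mu\top,\mathsf{mod}_\mu V)$. The object $g_*D$ is discrete, because maps $\Delta\times\mathbb I\to g_*D$ transpose to maps $g^*\Delta\times\mathbb I\to D$. By Lemma 3.3, the two terms therefore agree in $(g_*D)(o,I)$.

This means that $\top$ and $V$ agree on $g^*\mathbf y(o,I)$. That presheaf has an element at the world $1_n$, since $g(1_n)=o$. We obtain ${\downarrow}1_n=\{o\}$, a contradiction.

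Thus $\mathrm{ME}_0(\mu)$ would give an equivalence between an empty type and an inhabited one. ∎

### 4.3 The classification

**Theorem 4.5.** *For a modality $\mu$ in any mode theory, the following are equivalent:*

1. *$\mu$ is laxly split;*
2. *for some $\sigma$ and all $i$, $\mathrm{MTT}+\mathrm{FE}\vdash\langle\sigma\mid\mathrm{ME}_i(\mu)\rangle$;*
3. $\mathrm{MTT}^\circ+\mathrm{FE}\vdash\mathrm{ME}(\mu)$;
4. $\mathrm{MTT}^\circ+\mathrm{UA}\vdash\mathrm{ME}(\mu)$.

*Proof.* Proposition 2.2 gives (1)⇒(2), closed unlocking gives (2)⇒(3), and Voevodsky's theorem gives (3)⇒(4). The empty type of $\mathcal F$ has no closed term, so Propositions 4.3 and 4.4 give (4)⇒(1). ∎

Section 2 uses only modal induction, whereas the modalities of $\mathcal F$ are dependent right adjoints. The theorem is therefore unchanged if modal types are also given a negative eliminator with strict $\eta$. Propositions 2.2 and 4.4 also give the following for plain MTT.

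**Corollary 4.6.** *If $\mu$ is not laxly split, then $\mathrm{MTT}+\mathrm{UA}\nvdash\mathrm{ME}(\mu)$. If there are 2-cells $1\Rightarrow\sigma\mu$ and $\tau\sigma\Rightarrow1$, then $\mathrm{MTT}+\mathrm{UA}\vdash\mathrm{ME}(\mu)$.*

**Example 4.7.** The following statements concern plain $\mathrm{MTT}+\mathrm{UA}$.

1. Extensionality is provable for every modality with a 2-cell $1\Rightarrow\mu$, such as a monad: take $\sigma=\tau=1$. It is provable for a left adjoint $\mu\dashv\sigma$: take $\tau=\mu$.

2. It is unprovable for the generator of the free mode theory on an endomorphism, a comonad or an idempotent comonad. Interpret the mode as the poset $\{0<1\}$ and $\mu$ as the constant map $0$. Every $\sigma\mu$ is then constantly $0$, so $\mu$ is not laxly split.

3. It is unprovable for the right adjoint of the free adjunction $L\dashv R$. Interpret $L$ as the inclusion $\{0\}\to\{0<1\}$ and argue as in (2).

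4. The mode theory of guarded recursion [11, §9] has generators $\ell:t\to t$, $\gamma:t\to s$ and $\delta:s\to t$. They satisfy $1\le\ell$, $\delta\gamma\le1$, $\gamma\delta=1$ and $\gamma\ell=\gamma$. Extensionality is provable for $1_s$ and $\ell^k$ by (1), and for $\ell^k\delta$ with $\sigma=\gamma$ and $\tau=\delta$. It is unprovable for the remaining modalities $\gamma$ and $\ell^k\delta\gamma$. To see this, interpret $\delta\dashv\gamma$ as in (3) and $\ell$ as the identity.

The two halves of Corollary 4.6 need not exhaust the modalities of a general mode theory. We leave the rest open.

**Question 4.8.** For which laxly split $\mu$ does $\mathrm{MTT}+\mathrm{UA}$ prove $\mathrm{ME}(\mu)$ without closed unlocking?

## 5 Coinductive types

### 5.1 Coinduction from function extensionality

Assume reflection and fusion in this subsection. Together they say that $\mathsf{out}\circ h\equiv Fh\circ c$ implies $h\equiv\mathsf{corec}(c)$. We must extend this uniqueness from strict coalgebra maps to homotopy-commutative ones. The $\eta$ rules for $\Sigma$ and $\Pi$ make $F$ strictly functorial.

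Call $\pi:R\to M$ a *projection* if $R$ is strictly isomorphic over $M$ to some $\sum_{m:M}Q(m)$.

**Lemma 5.1.** *Let $\pi:R\to M$ be a projection, $d:R\to FR$, and $H:\mathsf{out}\circ\pi=F\pi\circ d$. Then $(\pi,H)=(\mathsf{corec}(d),\mathsf{refl})$ in $\mathrm{Hom}(d)$.*

*Proof.* For $(a,f):FM$, put $\widehat Q(a,f):=\prod_{b:B(a)}Q(fb)$. There is a strict isomorphism
$$(R\to FR)\ \cong\sum_{t:R\to FM}\ \prod_{x:R}\widehat Q(tx)$$
whose first component is $d\mapsto F\pi\circ d$. So we may treat $d$ as a pair of variables $(t,q)$, with $H:\mathsf{out}\circ\pi=t$.

By path induction, we may assume $t\equiv\mathsf{out}\circ\pi$ and $H\equiv\mathsf{refl}$. Then $\pi$ is a strict coalgebra map, so $\pi\equiv\mathsf{corec}(d)$. The claim holds by reflexivity. ∎

**Proposition 5.2.** *With reflection and fusion, FE implies CE.*

*Proof.* The type $\mathrm{Hom}(c)$ contains $(\mathsf{corec}(c),\mathsf{refl})$. We show that any two of its elements $(h_0,H_0)$ and $(h_1,H_1)$ are equal. Put
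$$R:=\sum_{m_0,m_1:M}\ \sum_{x:X}(m_0=h_0x)\times(m_1=h_1x).$$
The component maps $\pi_0,\pi_1:R\to M$ are both projections. Let $\xi:R\to X$ be the third component, and define
$$e:X\to R,\qquad e(x):=(h_0x,h_1x,x,\mathsf{refl},\mathsf{refl}).$$
Then $e$ is an equivalence, $\xi e\equiv\mathrm{id}$, and $\pi_ke\equiv h_k$.

Set $d:=Fe\circ c\circ\xi$, so that $d\circ e\equiv Fe\circ c$. Precomposition with $e$ therefore gives a map
$$e^*:\mathrm{Hom}(d)\to\mathrm{Hom}(c),\qquad(h,H)\mapsto(he,\mathsf{ap}_{-\circ e}H).$$

By FE, $-\circ e:(R\to FM)\to(X\to FM)$ is an equivalence, and hence so is $\mathsf{ap}_{-\circ e}$. We thus find $H'_k$ with $e^*(\pi_k,H'_k)=(h_k,H_k)$ for $k=0,1$. By Lemma 5.1, both $(\pi_k,H'_k)$ equal $(\mathsf{corec}(d),\mathsf{refl})$. Applying $e^*$ completes the proof. ∎

### 5.2 Trees in cubical sets

The countermodels use Proposition 3.1 with $P=\{o\}$, that is, the ordinary cubical model. Only the interpretation of M-types will vary, so UA holds throughout. All definitions take place in the internal language and are stable under substitution.

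A proposition over $\Gamma$ is *decidable* if it is a union of connected components of $\Gamma$. Decidable propositions are Kan, and they are closed under complements, unions and intersections.

**Lemma 5.3.** *If $C$ is Kan, then $\neg C$ is decidable. Consequently, universal quantification over a Kan type preserves decidability.*

*Proof.* Let $\gamma\in\Gamma(I)$ and $f:J\to I$. We show that $C(\gamma)$ is nonempty if and only if $C(\gamma f)$ is. One direction is restriction.

For the other, choose any $s:I\to J$, so that $C(\gamma fs)$ is nonempty. Every map $k:I\to I$ is homotopic to the constant map $0$, via $(x,j)\mapsto j\wedge k(x)$. Filling along these homotopies for $k=fs$ and $k=\mathrm{id}$ gives an element of $C(\gamma)$.

For the last claim, $\forall x.\,\psi(x)$ is equivalent to $\neg\sum_x\neg\psi(x)$ when $\psi$ is decidable. ∎

**Lemma 5.4.** *For Kan types $A$ and $B$, the functor $F$ has a strictly final coalgebra $M_s$ that is Kan. The family $\mathrm{Br}(m)$ of infinite branches of a tree $m:M_s$ is also Kan. Both lie in any universe containing $A$ and $B$.*

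*Proof.* Suppose $C_0,C_1,\dots$ are Kan types, each depending on its predecessors. Then the family of all dependent sequences is Kan: fill the components one after another.

Put $M_s:=\lim_kF^k1$. This is strictly final because $F$ preserves limits of towers. The map $F1\to1$ is isomorphic to the projection of a Kan type. The functor $F$ preserves this property of maps, since
$$F\Big(\sum_{x:X}C(x)\Big)\cong\sum_{(a,f):FX}\ \prod_{b:B(a)}C(fb).$$
So $M_s$ is isomorphic to a family of dependent sequences as above.

A branch of $m$ is a sequence of elements $b_k:B(a_k)$, where $m_0:=m$, $(a_k,f_k):=\mathsf{out}(m_k)$ and $m_{k+1}:=f_kb_k$. This is again such a family. ∎

Write $\mathsf{unfold}(c):X\to M_s$ for the unique strict coalgebra map. The type $M_s$ satisfies all three laws, so they are jointly consistent with UA.

### 5.3 Fusion without reflection

**Proposition 5.5.** *There is a univalent model of M-types with inversion and fusion in which two distinct streams have the same entries.*

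*Proof.* Attach a Boolean to every infinite branch:
$$M:=\sum_{m:M_s}(\mathrm{Br}(m)\to2).$$
If $\mathsf{out}(m)\equiv(a,f)$, then $\mathrm{Br}(m)\cong\sum_b\mathrm{Br}(fb)$. Hence
$$\mathsf{out}(m,\chi):=\big(a,\ \lambda b.\,(fb,\ \lambda\beta.\,\chi(b,\beta))\big)$$
defines a strict isomorphism $M\cong FM$.

Put $\mathsf{corec}(c)(x):=(\mathsf{unfold}(c)(x),\lambda\beta.\,0)$. The computation rule and fusion follow from those of $\mathsf{unfold}$.

When $B$ is constantly $1$, we have $M\cong A^{\mathbb N}\times2$, and taking the tail preserves the Boolean. The streams $(s,0)$ and $(s,1)$ are distinct and have the same entries. In particular, for inhabited $A$, the coalgebra maps $\mathrm{id}$ and $\mathsf{corec}(\mathsf{out})$ are distinct, so CE fails. ∎

**Remark 5.6.** This model also supports corecursion that may stop at an existing element. Given $c:X\to F(X+M)$, make $X+M$ a coalgebra using $c$ and $\mathsf{out}$. Let $t:X+M\to M_s$ be its unfolding.

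A branch $\beta$ of $t(y)$ determines states $y_0,y_1,\dots$ in $X+M$, and it is decidable whether one of them lies in $M$. If $y_k\equiv(m,\chi)$ does, let $\chi_y(\beta)$ be the value of $\chi$ on the rest of the branch. This does not depend on $k$. Otherwise put $\chi_y(\beta):=0$.

Then $y\mapsto(ty,\chi_y)$ is a strict coalgebra map that is the identity on $M$. Its restriction $h$ to $X$ satisfies $\mathsf{out}\circ h\equiv F[h,\mathrm{id}]\circ c$.

### 5.4 Reflection without fusion

Reflection requires the corecursor to recover any extra data on a tree from the coalgebra structure alone. We therefore use a mark that records whether a node has two distinct subtrees, where the subtrees are themselves compared as marked trees.

**Proposition 5.7.** *There is a univalent model of M-types with inversion and reflection in which CE fails for unlabelled infinite binary trees.*

*Proof.* For a Kan type $X$, define $\tau_X:FX\to2$ by
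$$\tau_X(a,f)\equiv0\iff\neg\sum_{b,b':B(a)}\neg\,\mathrm{Id}_X(fb,fb').$$
This is possible by Lemma 5.3. Say that $h:X\to Y$ *reflects identity* if $\mathrm{Id}(hx,hx')$ implies $\mathrm{Id}(x,x')$. In that case $\tau_Y\circ Fh\equiv\tau_X$.

Apply Lemma 5.4 with node labels $2\times A$. We obtain a Kan type $N$ of marked trees, with a strictly final structure
$$(\mathsf{mk},\mathsf{sub}):N\cong2\times FN.$$
Every coalgebra $c:X\to FX$ on a Kan type determines a unique $h_c:X\to N$ with
$$\mathsf{mk}\circ h_c\equiv\tau_X\circ c,\qquad\mathsf{sub}\circ h_c\equiv Fh_c\circ c.$$

*The type.* Let $\mathrm{ok}_0(n)$ be true. Let $\mathrm{ok}_{k+1}(n)$ say that $\mathsf{mk}(n)\equiv\tau_N(\mathsf{sub}(n))$ and that $\mathrm{ok}_k$ holds of every immediate subtree of $n$. These predicates are decidable by Lemma 5.3. Hence
$$M:=\{n:N\mid\forall k.\,\mathrm{ok}_k(n)\}$$
is Kan, and its inclusion $j:M\to N$ reflects identity.

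A tree lies in $M$ exactly when its immediate subtrees do and its root has the mark prescribed by $\tau_N$. So $\mathsf{sub}$ restricts to a strict isomorphism $\mathsf{out}:M\cong FM$. This gives inversion.

*The corecursor.* Call $c$ *good* if $h_c$ lands in $M$. This is decidable by Lemma 5.3. If $h_c$ reflects identity, then $c$ is good. Indeed, the image of $h_c$ is closed under subtrees, and
$$\mathsf{mk}(h_cx)\equiv\tau_X(cx)\equiv\tau_N(Fh_c(cx))\equiv\tau_N(\mathsf{sub}(h_cx)).$$

Let $c_s$ be the coalgebra structure of $M_s$. Erasing marks is a retraction of $h_{c_s}$, by strict finality. So $h_{c_s}$ reflects identity and $c_s$ is good. Define
$$\mathsf{corec}(c):=\begin{cases}h_c&\text{if }c\text{ is good},\\ h_{c_s}\circ\mathsf{unfold}(c)&\text{otherwise.}\end{cases}$$
Both cases are strict coalgebra maps into $M$, so the computation rule holds.

*Reflection.* Since $j$ reflects identity, we have
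$$\tau_M\circ\mathsf{out}\equiv\tau_N\circ\mathsf{sub}\circ j\equiv\mathsf{mk}\circ j.$$
So $j$ satisfies the equations defining $h_{\mathsf{out}}$. Hence $\mathsf{out}$ is good and $\mathsf{corec}(\mathsf{out})\equiv\mathrm{id}$.

*Failure of CE.* Take $A:=1$ and $B:=2$. Let $c$ be the coalgebra on $\{z,w\}$ in which $z$ has children $(z,z)$ and $w$ has children $(z,w)$. The trees $h_cz$ and $h_cw$ have root marks $0$ and $1$. So they are distinct, $h_c$ reflects identity, and both trees lie in $M$.

The constant map at $h_cz$ is a coalgebra map $M\to M$. It differs from the identity at $h_cw$, so $\mathrm{Hom}(\mathsf{out})$ is not contractible. ∎

**Theorem 5.8.** *Let $\mathrm T$ be ITT with M-types and any selection of the laws of inversion, reflection and fusion. The following are equivalent:*

1. *the selection contains reflection and fusion;*
2. $\mathrm T+\mathrm{FE}\vdash\mathrm{CE}$;
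3. $\mathrm T+\mathrm{UA}\vdash\mathrm{CE}$.

*Proof.* Proposition 5.2 gives (1)⇒(2), and Voevodsky's theorem gives (2)⇒(3). If reflection is absent, Proposition 5.5 refutes (3). If fusion is absent, Proposition 5.7 does. ∎

## 6 Related work

### 6.1 Modal extensionality

Gratzer [9] shows that modal extensionality is not derivable in MTT without axioms, and points out its connection with FE. Aagaard, Kristensen, Gratzer and Birkedal [1] obtain it in a cubical version of MTT whose locks respect the interval. The global-points comonad on cubical sets [13] is a familiar operation that destroys paths. The flabby model gives a uniform source of counterexamples over every mode theory.

Two parts of Section 2 have close precedents. For left adjoints, extensionality follows from crisp induction without any axiom [17; 11, §10], and Proposition 2.2 borrows the idea of moving a path induction across a unit 2-cell. Coquand, Ruch and Sattler [8, §1.2] show that lex operations, which are always pointed, preserve equivalences. This is close to the case $\sigma=1$. The use of the free path space in Lemma 2.1 follows Voevodsky's proof of FE.

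### 6.2 Exceptional translations and flabby objects

Flabbiness is a classical notion of sheaf theory; see Blechschmidt [4] for internal formulations. Our identity eliminator uses extension much as Pédrot and Tabareau's exceptional translation [15] uses default elements. Cavallo and Höfer [6, §7.2] explain why the parametric form of that translation fails to preserve univalence: an equivalence need not respect defaults. In $\mathcal F_P$ this obstruction disappears, because the flabby structure is unique at the root. Storing a proposition inside an identification also recalls Swan's construction of cubical identity types, presented in [7, 14].

### 6.3 Coinductive types

Ahrens, Capriotti and Spadotti [2] construct homotopy-final coalgebras in univalent type theory. Their result does not address whether a primitive type given by a corecursor is final. In Cubical Agda [18], coinduction is proved by corecursion into path types, which ITT does not provide.

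Boulier, Pédrot and Tabareau [5] refute stream extensionality by attaching a Boolean to each stream. Proposition 5.5 extends their idea to all M-types while retaining inversion and fusion. Theorem 5.8 concerns the rules stated in Section 1, and makes no claim about the guard checker of a particular proof assistant.

## References

1. F. L. Aagaard, M. B. Kristensen, D. Gratzer and L. Birkedal. *Unifying cubical and multimodal type theory.* arXiv:2203.13000.
2. B. Ahrens, P. Capriotti and R. Spadotti. *Non-wellfounded trees in homotopy type theory.* TLCA 2015.
3. L. Birkedal, R. Clouston, B. Mannaa, R. E. Møgelberg, A. M. Pitts and B. Spitters. *Modal dependent type theory and dependent right adjoints.* Math. Struct. Comput. Sci. 30, 2020.
4. I. Blechschmidt. *Flabby and injective objects in toposes.* arXiv:1810.12708.
5. S. Boulier, P.-M. Pédrot and N. Tabareau. *The next 700 syntactical models of type theory.* CPP 2017.
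6. E. Cavallo and J. Höfer. *Univalence without function extensionality.* MFPS 2026. arXiv:2605.00812.
7. C. Cohen, T. Coquand, S. Huber and A. Mörtberg. *Cubical type theory: a constructive interpretation of the univalence axiom.* TYPES 2015.
8. T. Coquand, F. Ruch and C. Sattler. *Constructive sheaf models of type theory.* Math. Struct. Comput. Sci. 31, 2021. Section numbers refer to arXiv:1912.10407.
9. D. Gratzer. *Crisp induction for intensional identity types.* Note, available from the author's web page.
10. D. Gratzer. *Syntax and semantics of modal type theory.* PhD thesis, Aarhus University, 2023. Conjecture cited after [6].
11. D. Gratzer, G. A. Kavvos, A. Nuyts and L. Birkedal. *Multimodal dependent type theory.* Log. Methods Comput. Sci. 17(3), 2021.
12. D. Gratzer, J. Weinberger and U. Buchholtz. *The ∞-category of ∞-categories in simplicial type theory.* arXiv:2602.02218.
13. D. R. Licata, I. Orton, A. M. Pitts and B. Spitters. *Internal universes in models of homotopy type theory.* FSCD 2018.
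14. I. Orton and A. M. Pitts. *Axioms for modelling cubical type theory in a topos.* Log. Methods Comput. Sci. 14(4), 2018.
15. P.-M. Pédrot and N. Tabareau. *Failure is not an option: an exceptional type theory.* ESOP 2018.
16. E. Rijke. *Introduction to Homotopy Type Theory.* Cambridge University Press, 2025.
17. M. Shulman. *Brouwer's fixed-point theorem in real-cohesive homotopy type theory.* Math. Struct. Comput. Sci. 28, 2018.
18. A. Vezzosi, A. Mörtberg and A. Abel. *Cubical Agda: a dependently typed programming language with univalence and higher inductive types.* ICFP 2019.
19. V. Voevodsky. Post on coinductive types, Homotopy Type Theory mailing list, 2014. Cited after [6].
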